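\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A short proof of the central limit theorem for supercritical binary homogeneous Crump-Mode-Jagers processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a supercritical population whose members have i.i.d.\ lifetimes and give birth at constant rate. Its rescaled size converges almost surely, and Henry proved that the error, suitably normalized, has a Laplace limit law. We give a short proof of this theorem for every lifetime distribution. An exponential substitution makes the branching equation linear and gives the joint transform of the population size and its limit in closed form. The theorem then follows from a Taylor expansion of order two.
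\end{abstract}

\section{Introduction}

Consider a population in which each individual lives for a random time, with the law of a variable $V$, and produces children one by one at rate $b$ while alive. Its genealogy is called a \emph{splitting tree}. The number $N_t$ of individuals alive at time $t$ is a binary homogeneous Crump-Mode-Jagers (CMJ) process, which in general is not Markovian.

In the supercritical case, Nerman's theorem \cite{N} shows that $e^{-\alpha t}N_t$ converges almost surely, where $\alpha$ is the Malthusian parameter. On the survival event the limit is exponentially distributed \cite{L10,Rich,CH}.

The error in such a convergence was studied by Heyde \cite{Hey} for Galton-Watson processes and by Athreya \cite{Ath} for Markov branching processes. For splitting trees, Henry \cite{H} proved that it is of order $e^{-\alpha t/2}$, with a Laplace limit law. His proof cuts the tree at an intermediate time, describes the subtrees through the contour process of \cite{L10}, and estimates three moments of the error by means of renewal theory and the Wiener-Hopf factorization. Later, Iksanov, Kolesko and Meiners \cite{IKM} proved a central limit theorem for general CMJ processes counted with a characteristic, and treated the present model as an application. That route rests on their main theorem, hence on a martingale central limit theorem and an asymptotic expansion of the mean. See also \cite{J} for the lattice case and \cite{BC,KKM} for recent extensions.

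Our purpose is to prove Henry's theorem by a direct computation. We find the characteristic function of the error exactly, at every time $t$, and let $t$ tend to infinity. No moment of the error is estimated, and no contour process, renewal theorem or other central limit theorem is used. The only result on branching processes that we import is the law of large numbers, which is needed to state the theorem. The method relies on the constant birth rate, so it does not replace the general theory of \cite{IKM}.

Two classical ideas are borrowed. The first is to linearize the branching equation by an exponential substitution. This device is familiar from the sojourn time problem in the M/G/1 processor-sharing queue \cite{Y}, a model closely tied to CMJ processes \cite{G}. The second, in Section~\ref{sec:W}, is the Pollaczek-Khinchine formula together with Lundberg's inequality \cite[Chapter IV]{AA}; a ladder height representation of the same kind appears in \cite{H}. Both are proved below in the form we need. The new step is to run the branching equation over negative times too, so that the almost sure limit enters as an initial condition. The resulting identity, Proposition~\ref{prop:exact}, extends Lambert's formula \cite[Proposition 5.6]{L10} for the law of $N_t$ alone.

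Section~\ref{sec:prelim} presents the model. The theorem is stated in Section~\ref{sec:statement} and the method is outlined in Section~\ref{sec:strategy}. Section~\ref{sec:W} contains the one estimate we need, and Section~\ref{sec:proof} contains the proof.

\section{Splitting trees and preliminary results}
\label{sec:prelim}

\subsection{Splitting trees}

Let $b>0$ and let $V$ have an arbitrary law on $(0,\infty]$. The population starts from one individual, the root, born at time $0$ and alive during $[0,V)$. Given $V$, the birth times $T_1<T_2<\cdots$ of its children form a Poisson process of rate $b$ on $(0,V)$. Each child starts an independent copy of the whole population. The process $N$ is right-continuous, and it is finite because it is dominated by a Yule process. We set $N_t=0$ for $t<0$, and we use the conventions $e^{-\infty}=\infty\cdot e^{-\infty}=0$ and $0^0=1$.

We assume throughout that the process is supercritical, that is, $1<b\,\E V\le\infty$. The function
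\[
\psi(\lambda)=\lambda-b+b\,\E e^{-\lambda V},\qquad \lambda>0,
\]
then has a unique positive root $\alpha$, since $\psi(\lambda)/\lambda=1-b\int_0^\infty e^{-\lambda u}\P(V>u)\,du$ increases strictly from $1-b\,\E V$ to $1$. Writing $p$ for $\psi'(\alpha)$, we have
\begin{equation}
\label{eq:alpha}
\E e^{-\alpha V}=1-\frac{\alpha}{b},\qquad p=1-b\,\E\big[Ve^{-\alpha V}\big]\in(0,1].
\end{equation}
Let $\mathrm{Ext}$ be the event that $N_t=0$ for all large $t$, and let $\P_\infty$ be $\P$ conditioned on its complement. We recall the law of large numbers (see \cite[Proposition 2.1(i)]{Rich}, \cite{CH}, and Remark~\ref{rem:lln} below).

\begin{thm}
\label{thm:lln}
We have $\P(\mathrm{Ext})=1-\alpha/b$. As $t\to\infty$, $pe^{-\alpha t}N_t$ converges almost surely to a random variable $\cE$, which vanishes on $\mathrm{Ext}$ and is exponential with mean one under $\P_\infty$.
\end{thm}

\subsection{Decomposition along the life of the root}

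Let $(N^j,\cE^j)$ be the copy of $(N,\cE)$ started by the $j$th child of the root, with time measured from its birth.

\begin{lem}
\label{lem:dec}
Almost surely, for all $t\geq0$,
\[
N_t=\ind_{V>t}+\sum_j N^j_{t-T_j}\qquad\text{and}\qquad \cE=\sum_j e^{-\alpha T_j}\cE^j .
\]
\end{lem}

\begin{proof}
The first identity holds by construction. Multiplying it by $pe^{-\alpha t}$ and applying Fatou's lemma gives $\cE\ge\sum_j e^{-\alpha T_j}\cE^j$. The two sides have the same finite mean, because $\E\sum_je^{-\alpha T_j}=\frac b\alpha(1-\E e^{-\alpha V})=1$. Hence they are equal.
\end{proof}

We also use the exponential formula for Poisson processes: if $g$ is a measurable complex function with $|g|\le1$ and $\int_0^\infty|1-g(u)|\,du<\infty$, then
\begin{equation}
\label{eq:poisson}
\E\Big[\prod_j g(T_j)\,\Big|\,V\Big]=\exp\Big(-b\int_0^V\big(1-g(u)\big)\,du\Big).
\end{equation}
For finite $V$ this follows by conditioning on the number of points, and for $V=\infty$ by dominated convergence.

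\section{Statement of the theorem}
\label{sec:statement}

Let $\mathcal L(0,\sigma^2)$ denote the centered Laplace law of variance $\sigma^2$, whose characteristic function is $x\mapsto(1+\sigma^2x^2/2)^{-1}$.

\begin{thm}[Henry \cite{H}]
\label{thm:clt}
Assume that $b\,\E V>1$. Then, under $\P_\infty$,
\[
Z_t:=e^{-\alpha t/2}\big(\psi'(\alpha)N_t-e^{\alpha t}\cE\big)\ \xrightarrow[t\to\infty]{(d)}\ \mathcal L\big(0,2-\psi'(\alpha)\big).
\]
\end{thm}

\section{Strategy of proof}
\label{sec:strategy}

The characteristic function of $Z_t$ is a particular value of the joint transform
\begin{equation}
\label{eq:f}
f(t)=\E\Big[z^{N_t}\exp\big(-i\theta e^{\alpha t}\cE\big)\Big],\qquad |z|\le1,\quad\theta\in\R .
\end{equation}
We fix $z$ and $\theta$ and let $t$ range over the whole real line. For $t<0$ we have $N_t=0$, so $f(t)$ is given by the law of $\cE$. For $t\ge0$, Lemma~\ref{lem:dec} gives a nonlinear equation for $f$. When $V$ is exponential this is a Riccati equation, which one solves by writing the unknown as a logarithmic derivative. The same substitution works for every $V$, and leads to the linear equation
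\begin{equation}
\label{eq:linear}
K'(t)=bK(t)-b\,\E K(t-V).
\end{equation}
The solution we need is a combination of three functions: $1$, $e^{\alpha t}$, and the function $W$ with Laplace transform $1/\psi$. To pass to the limit, it is enough to know that $pW(t)-e^{\alpha t}$ is bounded.

\section{An estimate on $W$ using a random walk}
\label{sec:W}

The following lemma constructs $W$, known as the scale function, and bounds it.

\begin{lem}
\label{lem:W}
There is a right-continuous function $W$ on $[-\infty,\infty)$, vanishing on $[-\infty,0)$, such that $\int_0^\infty e^{-\lambda t}W(t)\,dt=1/\psi(\lambda)$ for $\lambda>\alpha$, and
\begin{equation}
\label{eq:Wbound}
0\le e^{\alpha t}-pW(t)\le1\qquad\text{for all }t\in[-\infty,\infty).
\end{equation}
\end{lem}

\begin{proof}
The function $\rho(u)=b\,\E[e^{-\alpha(V-u)};V>u]$ on $(0,\infty)$ has integral $\frac b\alpha\E[1-e^{-\alpha V};V<\infty]\le1$. Let $(S_n)_{n\ge0}$ be a random walk started at $0$ whose steps have density $\rho$, any missing mass being placed at $+\infty$. By Fubini's theorem and \eqref{eq:alpha},
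\[
\E e^{-\alpha S_1}=b\,\E\big[Ve^{-\alpha V}\big]=1-p,
\qquad
\E e^{-\lambda S_1}=b\,\frac{\E e^{-\alpha V}-\E e^{-\lambda V}}{\lambda-\alpha}=1-\frac{\psi(\lambda)}{\lambda-\alpha}\quad(\lambda>\alpha).
\]
Define
\[
W(t)=e^{\alpha t}\sum_{n\ge0}\E\big[e^{-\alpha S_n};S_n\le t\big].
\]
The sum is the distribution function of a finite measure on $[0,\infty)$, so $W$ is right-continuous and vanishes for $t<0$. Its Laplace transform is $(\lambda-\alpha)^{-1}\sum_n(\E e^{-\lambda S_1})^n=1/\psi(\lambda)$.

The bound \eqref{eq:Wbound} is clear for $t<0$. For $t\ge0$, let $\tau=\min\{n:S_n>t\}$, which is almost surely finite. Each step is independent of the preceding ones, so
\[
pe^{-\alpha t}W(t)=\sum_{n\ge0}\E\big[e^{-\alpha S_n}-e^{-\alpha S_{n+1}};\,n<\tau\big]=1-\E e^{-\alpha S_\tau}.
\]
Since $0\le e^{-\alpha S_\tau}\le e^{-\alpha t}$, this proves \eqref{eq:Wbound}.
\end{proof}

\section{Proof of Theorem \ref{thm:clt}}
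\label{sec:proof}

\subsection{The joint transform of $N_t$ and $\cE$}

\begin{prop}
\label{prop:exact}
Let $|z|\le1$ and $\theta\in\R$. For $s\in[-\infty,\infty)$, set
\begin{equation}
\label{eq:K}
K(s)=z\big(1+i\theta e^{\alpha s}\big)+(1-z)(1+i\theta)\,W(s).
\end{equation}
Then, for every $t\ge0$, we have $K(t)\neq0$ and
\begin{equation}
\label{eq:exact}
\E\Big[z^{N_t}\exp\big(-i\theta e^{\alpha t}\cE\big)\Big]=\frac{\E K(t-V)}{K(t)} .
\end{equation}
\end{prop}

\begin{proof}
Let $f$ be given by \eqref{eq:f}. It is right-continuous and $|f|\le1$. We construct from $f$ a function $K$ satisfying \eqref{eq:exact}, and then show that it is given by \eqref{eq:K}.

\medskip\noindent
\textbf{Step 1: Negative times.}
For $s<0$, Theorem~\ref{thm:lln} gives $f(s)=1-\frac\alpha b+\frac\alpha b(1+i\theta e^{\alpha s})^{-1}$. Thus
\[
b\big(1-f(s)\big)=\frac{i\theta\alpha e^{\alpha s}}{1+i\theta e^{\alpha s}},
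\]
which is integrable on $(-\infty,0)$ and is the logarithmic derivative of $1+i\theta e^{\alpha s}$. Hence the function
\[
G(s)=\exp\Big(b\int_{-\infty}^s\big(1-f(u)\big)\,du\Big),\qquad s\in[-\infty,\infty),
\]
is well defined, never vanishes, and equals $1+i\theta e^{\alpha s}$ for $s\le0$.

\medskip\noindent
\textbf{Step 2: The branching equation.}
Let $t\ge0$. We insert Lemma~\ref{lem:dec} in \eqref{eq:f}, condition on $V$ and $(T_j)$, and apply \eqref{eq:poisson} to $g(u)=f(t-u)$. This gives
\[
f(t)=\E\Big[z^{\ind_{V>t}}\prod_jf(t-T_j)\Big]=\E\Big[z^{\ind_{V>t}}\,\frac{G(t-V)}{G(t)}\Big].
\]
Put $K=G$ on $[0,\infty)$ and $K=zG$ on $[-\infty,0)$. The last display then reads $f(t)K(t)=\E K(t-V)$, which is \eqref{eq:exact}. On $[0,\infty)$, the function $K$ is locally absolutely continuous and $K'=b(1-f)K$ almost everywhere. Therefore $K$ satisfies \eqref{eq:linear} for almost every $t>0$. Moreover, $K$ and $K'$ are $O(e^{2bt})$, because $|1-f|\le2$.

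\medskip\noindent
\textbf{Step 3: Solving the linear equation.}
By \eqref{eq:alpha}, the functions $1$ and $e^{\alpha s}$ also satisfy \eqref{eq:linear}. Hence so does
\[
H(s)=K(s)-z\big(1+i\theta e^{\alpha s}\big).
\]
By Step 1, $H$ vanishes on $[-\infty,0)$ and $H(0)=(1-z)(1+i\theta)$. Let $\widehat H(\lambda)=\int_0^\infty e^{-\lambda t}H(t)\,dt$, which converges for $\lambda>2b$ since $\alpha\le b$. Taking Laplace transforms in \eqref{eq:linear} gives
\[
\lambda\widehat H(\lambda)-H(0)=b\widehat H(\lambda)-b\,\E\big[e^{-\lambda V}\big]\widehat H(\lambda),
\]
that is, $\widehat H(\lambda)=H(0)/\psi(\lambda)$. The right-continuous functions $H$ and $H(0)W$ have the same Laplace transform, so they are equal. This is \eqref{eq:K}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Fix $x\in\R$, and take $\theta=xe^{-\alpha t/2}$ and $z=e^{ip\theta}$ in Proposition~\ref{prop:exact}. The left-hand side of \eqref{eq:exact} is then $\E e^{ixZ_t}$. By \eqref{eq:K} and \eqref{eq:Wbound}, as $t\to\infty$ we have, uniformly in $s\in[-\infty,\infty)$,
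\[
K(s)=1+c\,e^{\alpha s}+O(|\theta|),\qquad\text{where}\quad c=i\theta z+\frac{(1-z)(1+i\theta)}{p}.
\]
The terms of order one in $\theta$ cancel in $c$:
\[
c=\big(i\theta-p\theta^2\big)+\Big(-i\theta+\frac p2\theta^2\Big)(1+i\theta)+O(|\theta|^3)=\frac{2-p}{2}\,\theta^2+O(|\theta|^3).
\]
So $ce^{\alpha t}\to\kappa:=(2-p)x^2/2\geq0$, and $K(t-v)\to1+\kappa e^{-\alpha v}$ uniformly in $v\in[0,\infty]$. By \eqref{eq:exact} and \eqref{eq:alpha},
\[
\E e^{ixZ_t}\ \xrightarrow[t\to\infty]{}\ \frac{1+\kappa\,\E e^{-\alpha V}}{1+\kappa}=1-\frac\alpha b+\frac\alpha b\cdot\frac1{1+\kappa}.
\]
On $\mathrm{Ext}$ we have $Z_t=0$ for all large $t$, so $\E[e^{ixZ_t};\mathrm{Ext}]\to1-\alpha/b$. Subtracting this term and dividing by $\alpha/b$, we obtain
\[
\E_\infty e^{ixZ_t}\ \xrightarrow[t\to\infty]{}\ \frac1{1+\frac12(2-p)x^2}.
\]
L\'evy's continuity theorem completes the proof.
\end{proof}

\begin{rem}
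\label{rem:lln}
Of Theorem~\ref{thm:lln}, only the existence of the almost sure limit has to be imported. Nerman's theorem \cite[Theorem 5.4]{N} provides it whenever the mean reproduction measure $\mu$ is non-lattice and $\int e^{-\beta u}\mu(du)<\infty$ for some $\beta<\alpha$. Here $\mu(du)=b\,\P(V>u)\,du$, so this holds for every $V$, finite or not.

The rest follows from the case $\theta=0$ of Proposition~\ref{prop:exact}, whose proof does not involve $\cE$ or Theorem~\ref{thm:lln}. Indeed, $z=0$ and \eqref{eq:Wbound} give
\[
\P(N_t=0)=\frac{\E W(t-V)}{W(t)}\to1-\frac\alpha b .
\]
The choice $z=\exp(-ixpe^{-\alpha t})$ gives $K(t-v)\to1+ixe^{-\alpha v}$ uniformly in $v$, whence $\E e^{-ix\cE}=1-\frac\alpha b+\frac\alpha b(1+ix)^{-1}$. Since $\cE$ vanishes on $\mathrm{Ext}$, it is exponential with mean one under $\P_\infty$.
\end{rem}

\end{document}
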